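\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Anderson localization for Steklov problems]{High-energy Anderson localization for Steklov problems in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

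\begin{abstract}
Remove from $\R^n$, $n\ge2$, one Lipschitz hole per cell of a cubic grid, the sizes of the holes being independent random variables. We prove that, however weak the disorder, the Steklov problem in this domain almost surely has only pure point spectrum above a deterministic threshold. The eigenfunctions decay exponentially and dynamical localization holds. For small spherical holes in dimensions two and three the threshold is asymptotically the first Steklov eigenvalue of the smallest hole. Thus the spectrum above the band which carries the homogenized limit is localized. We also prove localization at all high frequencies for three-dimensional linear water waves under a rigid cover with apertures of random size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Boundary value problems in domains with many small holes have been studied since the work of V.\,O.~Marchenko and E.\,Ya.~Khruslov, see \cite{MK06,CM82}. This paper deals with the Steklov problem
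\begin{equation}\label{Steklov}
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=\lambda u\ \text{ on }\partial D_i,
\end{equation}
where $\Omega$ is the complement of holes $D_i$ of size about $d$, placed at distances of order $\eps$ from each other.

The homogenization of \eqref{Steklov} for $d\sim\eps$ is due to M.~Vanninathan \cite{Va81}. For $d^{n-1}\sim\eps^n$, A.~Girouard, A.~Henrot and J.~Lagac\'e \cite{GHL21} found the limit equation $-\Delta u=\lambda Qu$, which has led to sharp isoperimetric inequalities \cite{GL21,GKL21}. Optimal rates for individual eigenvalues were obtained in \cite{HV26}. Recently, A.~Khrabustovskyi and J.~Taskinen \cite{KT26} established norm resolvent convergence for holes of general shape. Motivated in part by water waves, they admitted unbounded domains.

In an unbounded domain the Steklov spectrum is no longer discrete, and the first question about it is whether it describes travelling or trapped waves. Norm resolvent convergence cannot decide this, since it does not preserve the spectral type. Moreover, the homogenized equation says nothing about energies $\lambda\gtrsim d^{-1}$, where the individual holes resonate.

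We answer this question at high energies for holes of random size. Our first result, Theorem~\ref{th1}, states that the spectrum is almost surely pure point on a whole half-line $(\lambda_*,\infty)$, with exponential and dynamical localization. It holds in every dimension, for arbitrary Lipschitz shapes and for arbitrarily weak disorder. The localization length is bounded, uniformly in $\lambda$, by the screening length known from the \emph{Dirichlet} problem in perforated domains.

Our second result, Theorem~\ref{th2}, locates the threshold when the holes are small. For smooth holes $\lambda_*$ exceeds $d^{-1}$ by at most an arbitrarily small power of $\eps/d$. For balls with radii in $[d_-,d]$ one may take, as $d/\eps\to0$,
\begin{equation}\label{intro:thr}
\lambda_*=\frac{1+o(1)}{d_-\ln(\eps/d)}\quad(n=2),\qquad \lambda_*=\frac{1+o(1)}{d_-}\quad(n=3).
\end{equation}
This is the first Steklov eigenvalue of the smallest hole. The third result, Theorem~\ref{th3}, gives high-frequency localization for a random version of the ice-fishing problem \cite{HTW70} in the theory of water waves.

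Let us compare this with earlier work. The multiscale analysis \cite{FS83,DK89,GK01} and the fractional moment method \cite{AM93} yield localization for Schr\"odinger operators at large disorder or near spectral edges. For classical waves \cite{FK96}, randomly deformed waveguides \cite{KS00} and the random displacement model \cite{KLNS12}, localization is known near spectral edges. The same is true of the two works closest to ours, on high-contrast inclusions with random radii \cite{CT25} and on random Robin conditions \cite{ACNT26}. For the lattice Anderson model at weak disorder, the preprints \cite{OA26} report pure point spectrum in dimension two and an interval of absolutely continuous spectrum in higher dimensions. We know of no earlier localization theorem for the Steklov problem in a perforated domain, or for three-dimensional water waves.

Two observations drive the proof. The first is that, away from a small set of resonances, a hole at high energy screens the field as a Dirichlet hole does. This replaces the usual spectral gap. It is akin to the high-energy decoupling of the boundary components of a smooth compact surface \cite{GPPS14}, but needs no smoothness. The second concerns the dependence on the sizes, for which there is no domain monotonicity. If all holes are dilated simultaneously, then scaling and screening together force every high eigenvalue to decrease. This gives a Wegner estimate. The idea of moving all random variables at once goes back to \cite{We81,Kl95}. The remaining steps adapt known tools: Agmon's method \cite{Ag82}, the fixed-energy multiscale analysis in the form of \cite{Ch12}, and the passage from a fixed energy to an interval \cite{ETV11,Ch12}. We give them in full, because our operator is non-local and acts in a random space.

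Section~\ref{sec2} describes the model and the results. The estimates for one hole and for one box are proved in Section~\ref{sec3}, and the theorems in Section~\ref{sec4}.

\section{Problem setting}\label{sec2}

\subsection{Geometry}
Let $n\ge2$, $\eps>0$ and $\square_i=\eps\big(i+(-\frac12,\frac12)^n\big)$, $i\in\Z^n$. For lattice points, $|i|$ is the maximum norm. The open Euclidean ball of radius $r$ about $x$ is $\B(r,x)$.

We fix $\rho\in(0,1/8]$, $\omega_*>0$, $C_p>0$ and a finite family $\mathcal F$ of Lipschitz domains with connected exteriors and with closures in $\B(1,0)$. We assume the following.
\begin{itemize}
\item The points $x_i$ and the number $d$ satisfy
\begin{equation}\label{ass:geom}
\B(4\rho\eps,x_i)\subset\square_i,\qquad 0<d\le\rho\eps/3.
\end{equation}
\item Each set $\D_i$ is the image of a member of $\mathcal F$ under an orthogonal map.
\item The random variables $\omega_i\in[-\omega_*,0]$ are independent. Each has a density whose total variation on $\R$ is at most $C_p$.
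\end{itemize}
For example, the $\omega_i$ may be uniformly distributed on an arbitrarily short interval $[-\omega_*,0]$. We put
$$
D_i=x_i+de^{\omega_i}\D_i,\qquad S_i=\partial D_i,\qquad \Sigma=\bigcup_iS_i,\qquad \Omega=\R^n\setminus\bigcup_i\overline{D_i}.
$$
The relative size and the relative capacity of a hole are measured by
$$
\eta=d/\eps,\qquad t=\begin{cases}\eta^{n-2},&n\ge3,\\ |\ln\eta|^{-1},&n=2.\end{cases}
$$
Unless stated otherwise, the positive constants $C,c,C_1,c_1,\dots$ depend only on $n$, $\rho$, $\omega_*$, $C_p$ and $\mathcal F$.

\subsection{The operator $\NN$}
By the trace and Poincar\'e inequalities in each cell, the scalar product
\begin{equation}\label{product}
(\nabla u,\nabla v)_{L^2(\Omega)}+(u,v)_{L^2(\Sigma)}
\end{equation}
is equivalent to the standard one in $H^1(\Omega)$. Hence the form
$$
\phi\mapsto\min\big\{\|\nabla u\|^2_{L^2(\Omega)}:\ u\in H^1(\Omega),\ u|_\Sigma=\phi\big\}
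$$
is closed and densely defined in $L^2(\Sigma)$. The associated self-adjoint operator $\NN$ is the Dirichlet-to-Neumann operator, and its spectrum is the spectrum of \eqref{Steklov}.

Let $T:H^1(\Omega)\to L^2(\Sigma)$ be the trace operator and $T^*$ its adjoint with respect to \eqref{product}. Then $(\NN+1)^{-1}=TT^*$. The resolvent studied in \cite{KT26} is $T^*T$, which is unitarily equivalent to $TT^*$ on the complement of its kernel.

\subsection{Main results}
Let $P_i$ be the orthogonal projection onto $L^2(S_i)$. We say that $\NN$ is \emph{localized above $\lambda_*$ with rate $\gamma>0$} if almost surely the following hold.
\begin{itemize}
\item[(i)] The spectrum of $\NN$ in $(\lambda_*,\infty)$ is pure point.
\item[(ii)] Every eigenfunction $\phi$ with eigenvalue in $(\lambda_*,\infty)$ satisfies $\|P_j\phi\|\le C_\phi e^{-\gamma|j|}$ for all $j$.
\item[(iii)] For every compact interval $I\subset(\lambda_*,\infty)$ and every $i$ there is $C_{\omega,I,i}$ such that
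$$
\|P_jf(\NN)P_i\|\le C_{\omega,I,i}\,e^{-\gamma|i-j|}
$$
for all $j$ and all Borel functions $f$ with $|f|\le\mathbf 1_I$.
\end{itemize}
With $f(\lambda)=\cos(\tau\sqrt\lambda)\mathbf 1_I(\lambda)$, property (iii) shows that wave packets governed by $\partial_\tau^2\phi+\NN\phi=0$ remain exponentially confined for all times $\tau$.

\begin{theorem}\label{th1}
Under the above assumptions there is a deterministic $\lambda_*<\infty$ such that $\NN$ is localized above $\lambda_*$ with rate $c\sqrt t$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\delta>0$.
\begin{itemize}
\item[(a)] If the members of $\mathcal F$ are $C^\infty$-smooth, one may take $\lambda_*=C_\delta\,d^{-1}\eta^{-\delta}$ in Theorem~\ref{th1}.
\item[(b)] Let the holes be the balls $\B(de^{\omega_i},x_i)$, and let $d_-=de^{-\omega_*}$. If $\eta\le\eta_0(\delta,n,\rho,\omega_*,C_p)$, then $\NN$ is localized with rate $c\sqrt t$ above
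$$
\lambda_*=\frac{1+\delta}{d_-}\times\begin{cases}|\ln\eta|^{-1},&n=2,\\ n-2+\lfloor(n-2)^2/4\rfloor,&n\ge3.\end{cases}
$$
\end{itemize}
\end{theorem}

In (b) we have $\mathcal F=\{\B(1,0)\}$. This is covered by all arguments below, which use only the inclusion $\D\subset\B(1,0)$ for $\D\in\mathcal F$.

We turn to water waves. Let $\Omega=\R^2\times(-H,0)$ with $H\ge4\rho\eps$. Construct sets $D_i$, $i\in\Z^2$, in the plane as above, and now put $S_i=D_i\times\{0\}$ and $\Sigma=\bigcup_iS_i$. The same form defines an operator $\NN_{\rm w}$ in $L^2(\Sigma)$. It corresponds to the problem
$$
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=\lambda u\ \text{ on }\Sigma,\qquad\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega\setminus\overline\Sigma.
$$
Here $u$ is the velocity potential of a fluid under a rigid cover with apertures $S_i$, and $\lambda$ is the squared frequency divided by the acceleration of gravity.

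\begin{theorem}\label{th3}
There are deterministic $\lambda_*<\infty$ and $\gamma>0$ such that $\NN_{\rm w}$ is localized above $\lambda_*$ with rate $\gamma$.
\end{theorem}

\begin{remark}
No periodicity or ergodicity is assumed. By conditioning, the positions $x_i$ and the shapes $\D_i$ may be random too, provided they are independent of $\omega$. In the basic example the localized spectrum fills a half-line, see Remark~\ref{rem:halfline}.
\end{remark}

\begin{remark}
We do not determine the spectral type below $\lambda_*$. For $n\ge3$ the homogenized equation suggests absolutely continuous spectrum at $\lambda\ll d^{-1}$. If so, Theorem~\ref{th2} bounds the mobility edge from above.
\end{remark}

\section{Auxiliary estimates}\label{sec3}

By scaling we may assume from now on that $\eps=1$. Then $\eta=d\le1/24$ and $d^n\le t\le1$. We write $\|\cdot\|_M$ for the norm in $L^2(M)$ and use the following notation:
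\begin{itemize}
\item $B_i=\B(\rho e^{\omega_i},x_i)$, $F_i=\square_i\setminus\overline{B_i}$ and $[u]_i=\|u\|_{H^1(F_i)}$;
\item $[u]_X=\max_{i\in X}[u]_i$ for finite $X\subset\Z^n$;
\item $a_\lambda(u,v)=(\nabla u,\nabla v)_{L^2(\Omega)}-\lambda(u,v)_{L^2(\Sigma)}$ and $q_i(u)=\|\nabla u\|_{\Omega\cap\square_i}^2-\lambda\|u\|_{S_i}^2$;
\item $\Lambda_r(y)=\{i:|i-y|\le r\}$ and $\partial\Lambda_r(y)=\{i:|i-y|=r\}$ for integers $r\ge1$.
\end{itemize}
For a box $X=\Lambda_r(y)$, let $Q_X$ be the open cube formed by its cells. Let $V_X$ be the space of functions in $H^1(\Omega\cap Q_X)$ vanishing on $\partial Q_X$, with the norm $\|\nabla v\|$.

A function $u\in H^1(\Omega\cap Q_X)$ is a \emph{$\lambda$-solution on $X$} if $a_\lambda(u,v)=0$ for all $v\in V_X$. The numbers $\lambda$ for which $V_X$ contains a non-zero $\lambda$-solution are the eigenvalues $\sigma_1\le\sigma_2\le\dots$ of the box. We denote their set by $\sigma(X)$. All these objects depend only on $\omega_i$, $i\in X$.

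If $u$ is a $\lambda$-solution on $X$ and $\psi$ is a real Lipschitz function with support in $Q_X$, then testing with $\psi^2u$ gives
\begin{equation}\label{IMS}
\sum_{i\in X}q_i(\psi u)=\int_\Omega|\nabla\psi|^2|u|^2.
\end{equation}

We shall use three standard inequalities:
\begin{align}
t\|v\|^2_{\square_i}&\le C\|\nabla v\|^2_{\square_i},&&v\in H^1(\square_i),\ v=0\text{ on }D_i,\label{cap}\\
\sum_{i\in X}[v]_i^2&\le Cr^2\|\nabla v\|^2,&&v\in V_X,\ X=\Lambda_r(y),\label{Fried}\\
\|v\|^2_{\partial\D}&\le C\|v\|_U\|v\|_{H^1(U)},&&v\in H^1(U),\ U=\B(2,0)\setminus\overline\D,\ \D\in\mathcal F.\label{trace}
\end{align}
For \eqref{cap} see, e.g., \cite[Lemma~3.5]{KT26}. To get \eqref{Fried}, extend $v$ from each $F_i$ into $B_i$ with control of the gradient and apply Friedrichs' inequality in $Q_X$.

\subsection{Estimates for one hole}
Let $\D\in\mathcal F$, $G=\B(\rho,0)\setminus d\overline\D$ and $S=d\,\partial\D$. Let $(s_k,w_k)$ be the eigenpairs of
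$$
\Delta w=0\ \text{ in }G,\qquad \partial_\nu w=sw\ \text{ on }S,\qquad w=0\ \text{ on }\partial\B(\rho,0),
$$
with traces orthonormal in $L^2(S)$. Let $\E$ be the Hilbert space of harmonic functions $v\in H^1(G)$ vanishing on $S$, with the norm $\|\nabla v\|_G$. On $\E$ consider the functionals $g_k(v)=(\nabla v,\nabla w_k)_{L^2(G)}$, and put
\begin{equation}\label{kappa}
\beta_k=\|g_k\|^2,\qquad \kappa(\lambda)=\max_{\D\in\mathcal F}\sum_{s_k\ge e^{-\omega_*}\lambda}\frac{\beta_k}{s_k}.
\end{equation}
The function $\kappa$ measures how strongly the high modes of a hole are coupled to an incident field.

For $\D=\B(1,0)$ and $R=\rho/d$, the eigenvalue belonging to spherical harmonics of degree $\ell$ is $s^{(\ell)}/d$, where
\begin{equation}\label{ball:ev}
s^{(\ell)}=\frac{\ell+n-2+\ell R^{-(2\ell+n-2)}}{1-R^{-(2\ell+n-2)}},
\end{equation}
except that $s^{(0)}=1/\ln R$ for $n=2$. These numbers increase with $\ell$.

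\begin{lemma}\label{lem:count}
For $\lambda\ge1$ one has $\#\{k:s_k\le\lambda\}\le C\lambda^n$ and $\#\{k:\sigma_k\le\lambda\}\le C|X|\lambda^n$.
\end{lemma}

\begin{proof}
Let $u$ lie in the span of the eigenfunctions with $\sigma_k\le\lambda$. Put $r_i=de^{\omega_i}\le1$ and $u_i(x)=r_i^{(n-2)/2}u(x_i+r_ix)$ on $\B(2,0)\setminus\overline{\D_i}$. Then $\sum_i\|\nabla u_i\|^2\le\lambda\sum_i\|u_i\|^2_{\partial\D_i}$. By \eqref{trace} it follows that $\sum_i\|\nabla u_i\|^2\le C\lambda^2\sum_i\|u_i\|^2$.

The map $u\mapsto(u_i)$ is injective. Each of the $|X|$ domains has at most $C\lambda^n$ Neumann eigenvalues below $C\lambda^2$, so the second bound follows from the min-max principle. The first is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:kappa}
\begin{itemize}
\item[(a)] There is $\theta>0$ such that $\kappa(\lambda)\le C(\lambda d)^{-\theta}$ for $\lambda d\ge C$.
\item[(b)] For smooth shapes this holds for every $\theta>0$, with $C=C_\theta$.
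\item[(c)] For balls, $\kappa(\lambda)\le C_\ell\,d^{2\ell+n}$ whenever $\lambda d_->s^{(\ell)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The ratios $\beta_k/s_k$ are invariant under dilations. We therefore replace $G$ by $\B(R,0)\setminus\overline\D$, where $R=\rho/d\ge3$, and keep the notation $s_k,w_k$. The sum in \eqref{kappa} then runs over $s_k\ge s:=e^{-\omega_*}\lambda d$. Let $U$ be as in \eqref{trace}.

For (a) and (b) it suffices to show that
\begin{equation}\label{tail}
\sum_{s_k\ge s}\frac{|g_k(v)|^2}{s_k}\le Cs^{-\theta}\|\nabla v\|_U^2,\qquad v\in\E.
\end{equation}
Indeed, $|v|$ extended by zero is subharmonic in $\B(3,0)$. Together with the Poincar\'e inequality this gives $|v(x)|\le C\|\nabla v\|_G$ for $x\in\B(5/2,0)$. For an orthonormal basis $(v_p)$ of $\E$ we thus have $\sum_p|v_p(x)|^2\le C$ there. Caccioppoli's inequality yields $\sum_p\|\nabla v_p\|_U^2\le C$. Since $\beta_k=\sum_p|g_k(v_p)|^2$, it remains to sum \eqref{tail} over the basis.

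(a) Let $U_\delta=\{x\in G:\dist(x,S)<\delta\}$. Cover $S$ by balls of radius comparable to $\delta$, centred on $S$ and with bounded overlap. Each meets $S$ in a set of measure at least $c\delta^{n-1}$. The Poincar\'e inequality in these balls gives, for small $\delta$ and some constant $A\ge1$,
\begin{equation}\label{collar}
\|w\|^2_{U_\delta}\le C\big(\delta\|w\|_S^2+\delta^2\|\nabla w\|^2_{U_{A\delta}}\big),\qquad w\in H^1(G).
\end{equation}
Let $\zeta$ be a cut-off function with $\zeta=1$ on $U_\delta$, $\zeta=0$ outside $U_{2\delta}$ and $|\nabla\zeta|\le1/\delta$. Put $e(\delta)=\|\nabla v\|^2_{U_\delta}$. Testing $\Delta v=0$ with $\zeta v$ and using \eqref{collar}, we get
$$
e(\delta)^2\le C\big(e(2A\delta)-e(\delta)\big)\,e(2A\delta).
$$
Hence $e(\delta)\le(1-c)\,e(2A\delta)$. By iteration, $e(\delta)\le C\delta^\theta\|\nabla v\|_U^2$ for some $\theta>0$.

Now let $w$ be a linear combination of the $w_k$ with $s_k\ge s$, and take $\delta=1/s$. Then $\|w\|_S^2\le\delta\|\nabla w\|_G^2$, so $\|\nabla(\zeta w)\|_G\le C\|\nabla w\|_G$ by \eqref{collar}. As $v$ is harmonic,
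$$
|(\nabla v,\nabla w)|^2=|(\nabla v,\nabla(\zeta w))|^2\le Ce(2\delta)\|\nabla w\|_G^2.
$$
The functions $s_k^{-1/2}\nabla w_k$ are orthonormal, and \eqref{tail} follows.

(b) Let $\mathscr M$ be the operator in $L^2(S)$ with the eigenpairs $(s_k,w_k|_S)$. The harmonic extension of $\phi$ which vanishes on the outer sphere minimizes the energy. Its $H^1(U)$-norm is therefore at most $C\|\phi\|_{H^{1/2}(S)}$, uniformly in $R$. By elliptic regularity near $S$, the maps $\mathscr M:H^{j+1/2}(S)\to H^{j-1/2}(S)$ are bounded uniformly in $R$. For the same reason $\|\partial_\nu v\|_{H^j(S)}\le C_j\|\nabla v\|_U$ for all $j$. Since $g_k(v)=(\partial_\nu v,w_k)_{L^2(S)}$, we obtain for every $m$
$$
\sum_ks_k^{2m}|g_k(v)|^2=\|\mathscr M^m\partial_\nu v\|_S^2\le C_m\|\nabla v\|^2_U.
$$

(c) Let $Y$ be a normalized spherical harmonic of degree $l\ge1$, and let $m=l+n-2$. The corresponding functional $g_k$ attains its norm on $v=(r^l-r^{-m})Y$. For this function $|g_k(v)|=l+m$ and
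$$
\|\nabla v\|_G^2=R^{n-2}(R^l-R^{-m})(lR^l+mR^{-m})\ge\tfrac12R^{2l+n-2}.
$$
Moreover $s^{(l)}\ge1$, and the multiplicities grow polynomially in $l$. Summation over $l\ge\ell+1$ gives (c).
\end{proof}

The next lemma expresses the screening effect. We call the $i$th hole \emph{$\lambda$-repulsive} if the numbers $s_k,\beta_k$ of its shape satisfy
\begin{equation}\label{repulsive}
\sum_{s_k>s}\frac{\beta_k}{s_k-s}\le\frac12\qquad\text{for }s=\lambda e^{\omega_i}.
\end{equation}

\begin{lemma}\label{lem:cell}
Let $\lambda\ge1$ and $\kappa=\kappa(\lambda)\le1/8$. Let $u\in H^1(\Omega\cap\square_i)$ satisfy $a_\lambda(u,v)=0$ for all $v\in H^1(\Omega)$ vanishing outside $B_i$. Then
\begin{equation}\label{cell1}
q_i(u)\ge c_1t\,[u]_i^2-2\kappa\lambda\|u\|_{S_i}^2.
\end{equation}
If the hole is $\lambda$-repulsive, then
\begin{equation}\label{cell2}
q_i(u)\ge c_1t\,[u]_i^2.
\end{equation}
The probability that it is not $\lambda$-repulsive is at most $C\big(\kappa\ln(\lambda/d)+(d/\lambda)^{n^2}\big)$.
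\end{lemma}

\begin{proof}
The ball $B_i$ is dilated together with the hole, so a similarity maps $B_i\setminus\overline{D_i}$ onto $G$. We transplant $u$ to $G$ and multiply it by the constant which preserves the Dirichlet integral. This replaces $\lambda\|u\|_{S_i}^2$ by $s\|u\|^2_S$, where $s=\lambda e^{\omega_i}$.

In $G$ write $u=v+\sum_k\alpha_kw_k$, where $v\in\E$ equals $u$ on the outer sphere. Put $E=\|\nabla v\|_G^2$. Testing the equation with $w_k$ gives
\begin{equation}\label{coeff}
(s_k-s)\alpha_k=-g_k(v),\qquad\text{where }|g_k(v)|^2\le\beta_kE.
\end{equation}
Consequently
\begin{equation}\label{qi}
q_i(u)=\|\nabla u\|_{F_i}^2+E-\sum_k(s_k-s)|\alpha_k|^2\ge\|\nabla u\|_{F_i}^2+E-\sum_{s_k>s}(s_k-s)|\alpha_k|^2.
\end{equation}
For a repulsive hole the last sum is at most $E/2$ by \eqref{coeff}. In general, the terms with $s_k>2s$ contribute at most $2\kappa E\le E/4$. The other terms contribute
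$$
\sum_{s<s_k\le2s}|g_k(v)||\alpha_k|\le(2s\kappa E)^{1/2}\|u\|_S\le E/4+2\kappa s\|u\|_S^2.
$$
Apply \eqref{cap} to the function equal to $u$ in $F_i$, to the copy of $v$ in $B_i\setminus D_i$, and to zero in $D_i$. This gives $c_1t[u]_i^2\le\|\nabla u\|^2_{F_i}+E/2$, and \eqref{cell1}, \eqref{cell2} follow.

It remains to estimate the probability. The terms of \eqref{repulsive} with $s_k>2\lambda$ add up to at most $1/4$. Put $h=\lambda(d/\lambda)^{n^2+n}$, and remove from $[e^{-\omega_*}\lambda,\lambda]$ the intervals $(s_k-h,s_k)$ with $s_k\le2\lambda$. By Lemma~\ref{lem:count} their total length is at most $C\lambda(d/\lambda)^{n^2}$. Over the rest, the integral in $s$ of the terms with $s_k\le2\lambda$ is at most $2\lambda\kappa\ln(2\lambda/h)$. The density of $s$ does not exceed $C/\lambda$, so Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Estimates for one box}
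Fix a smooth mollifier supported in $\B(\rho,0)$. For a box $Y$, let $\chi_Y$ be the mollified indicator of $\{x\in Q_Y:\dist(x,\partial Q_Y)>2\rho\}$. It has compact support in $Q_Y$. By \eqref{ass:geom}, it equals one on $Q_Y$ outside the closures of the sets $F_i$, $i\in\partial Y$.

Define the compact self-adjoint operator $K$ in $V_X$ by $(\nabla Ku,\nabla v)=(u,v)_{L^2(\Sigma)}$. Its non-zero eigenvalues are $1/\sigma_k$. Hence, for $z\notin\sigma(X)$,
\begin{equation}\label{resolv}
\|(1-zK)^{-1}\|\le1+\frac{|z|}{\dist(z,\sigma(X))},\qquad \|K(1-zK)^{-1}\|\le\frac1{\dist(z,\sigma(X))}.
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $X=\Lambda_r(y)$, $\lambda>0$ and $\dist(\lambda,\sigma(X))\ge\delta>0$. For every $\lambda$-solution $u$ on $X$ and every box $Y\subset X$,
$$
\|\chi_Yu\|_{\Sigma}\sqrt\lambda\le\|\nabla(\chi_Yu)\|\le Cr^n(1+\lambda/\delta)[u]_{\partial Y},\qquad
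[u]_X\le Cr^{n+1}(1+\lambda/\delta)[u]_{\partial X}.
$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{IMS}. For $v\in V_X$ we have
$$
a_\lambda(\chi_Yu,v)=\int\nabla\chi_Y\cdot(u\nabla\bar v-\bar v\nabla u).
$$
By \eqref{Fried} the modulus of this expression is at most $Cr^n[u]_{\partial Y}\|\nabla v\|$. Now \eqref{resolv} gives the second inequality. For the third, take $Y=X$ and apply \eqref{Fried} once more.
\end{proof}

\begin{lemma}\label{lem:Agmon}
There is $c_2\in(0,1]$ such that the following holds with $\gamma=c_2\sqrt t$. Let $\lambda\ge1$, $\kappa(\lambda)\le1/8$, $\gamma L\ge2$, and let all holes in $X=\Lambda_{2L}(y)$ be $\lambda$-repulsive. Then every $\lambda$-solution on $X$ satisfies
$$
[u]_{\Lambda_L(y)}\le CL^ne^{-\gamma L}[u]_X.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the mollification of $\sum_{i\in X}(2L-|i-y|)\mathbf 1_{\square_i}$, and let $\psi=e^{\gamma\varphi}-1$. The function $\psi$ is supported in $Q_X$, is constant on each $B_i$, and satisfies $|\nabla\psi|\le C\gamma(\psi+1)$. Thus \eqref{cell2} applies to $\psi u$, and \eqref{IMS} yields
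$$
c_1t\sum_{i\in X}[\psi u]_i^2\le C\gamma^2\sum_{i\in X}\big([\psi u]_i^2+[u]_i^2\big).
$$
For small $c_2$ this implies $\sum_{i\in X}[\psi u]_i^2\le|X|\,[u]_X^2$. On the cells of $\Lambda_L(y)$ we have $\varphi\ge L-1$. There $\psi\ge ce^{\gamma L}$ and $|\nabla\psi|\le C\psi$, so $[u]_i\le Ce^{-\gamma L}[\psi u]_i$.
\end{proof}

The last lemma is the Wegner estimate.

\begin{lemma}\label{lem:Wegner}
There is $c_3\in(0,1/8]$ with the following property. If $\lambda_0\ge1$ and $\kappa(\lambda_0)\le c_3t$, then for every box $X$, every $\lambda\ge\lambda_0+1$ and every $\delta\in(0,1]$,
$$
\PP\big(\dist(\lambda,\sigma(X))\le\delta\big)\le C|X|^2\lambda^n\delta.
$$
\end{lemma}

\begin{proof}
Let $u\in V_X$ be an eigenfunction with eigenvalue $\sigma\ge\lambda_0$. Then $\sum_iq_i(u)=0$ for $\lambda=\sigma$, and $\kappa(\sigma)\le\kappa(\lambda_0)$. Summing \eqref{cell1} over the cells, we find
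\begin{equation}\label{nearholes}
\sum_{i\in X}[u]_i^2\le\frac{2c_3}{c_1}\,\sigma\|u\|^2_\Sigma=\frac{2c_3}{c_1}\|\nabla u\|^2.
\end{equation}
So, for every configuration, almost all the energy of $u$ lies in the balls $B_i$.

We now dilate all holes by the factor $e^\tau$. In other words, we replace $\omega$ by $\omega+\tau\mathbf e$, where $\mathbf e=(1,\dots,1)\in\R^X$. Let $\zeta_i$ be translates of a smooth radial function, equal to one on $\B(\rho,x_i)$ and supported in $\B(2\rho,x_i)$. For small $|\tau|$ the map
$$
\Phi_\tau(x)=x+(e^\tau-1)\sum_{i\in X}\zeta_i(x)(x-x_i)
$$
is a diffeomorphism of $Q_X$ which takes the old holes to the new ones. For $v\in V_X$ define $v_\tau$ by
$$
v_\tau(\Phi_\tau(x))=\exp\Big(-\frac{n-2}2\,\tau\sum_{i\in X}\zeta_i(x)\Big)v(x).
$$
On $\B(\rho,x_i)$ this is a dilation which preserves the Dirichlet integral. Therefore
$$
\|v_\tau\|^2_{\Phi_\tau(\Sigma)}=e^\tau\|v\|^2_\Sigma,\qquad
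\Big|\frac{\rm d}{{\rm d}\tau}\|\nabla v_\tau\|^2\Big|_{\tau=0}\Big|\le C\sum_{i\in X}[v]_i^2.
$$
Both forms are defined on the fixed space $V_X$ and are analytic in $\tau$. Hence the eigenvalues split into analytic branches \cite[Chapter~VII]{Ka66}. For a branch through $\sigma$ with eigenfunction $u$,
$$
\frac{\rm d}{{\rm d}\tau}\ln\sigma\le-1+C\,\|\nabla u\|^{-2}\sum_{i\in X}[u]_i^2.
$$
Choose $c_3$ small. By \eqref{nearholes}, the one-sided derivatives of the continuous function $\tau\mapsto\ln\sigma_k(\omega+\tau\mathbf e)$ satisfy
\begin{equation}\label{monotone}
\frac{\rm d}{{\rm d}\tau}\ln\sigma_k\le-\frac12\qquad\text{wherever }\sigma_k\ge\lambda_0.
\end{equation}

It follows that the set $\{\omega\in[-\omega_*,0]^X:|\sigma_k-\lambda|\le\delta\}$ meets every line $\omega+\R\mathbf e$ in a $\tau$-interval of length at most $4\delta$. On almost every such line the joint density is bounded by its variation along the line. The derivative of the joint density in the direction $\mathbf e$ is a measure of total variation at most $C_p|X|$. So our set has probability at most $4\delta C_p|X|$. By Lemma~\ref{lem:count} it is empty unless $k\le C|X|\lambda^n$, and summation over $k$ finishes the proof.
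\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Preliminaries}
All three theorems will follow from one criterion, which involves only a single hole.

\begin{proposition}\label{prop}
There is $c_*>0$ with the following property. Assume that $\lambda_0\ge1$, $\lambda_0/d\ge1/c_*$ and
\begin{equation}\label{criterion}
\kappa(\lambda)\ln^{n+1}(\lambda/d)\le c_*t^{n/2}\qquad\text{for all }\lambda\ge\lambda_0.
\end{equation}
Then $\NN$ is localized above $\lambda_0+2$ with rate $c\sqrt t$.
\end{proposition}

We prove it in the next three subsections. We take $c_*\le c_3$, so that $\kappa(\lambda_0)\le c_3t$ and all lemmas of Section~\ref{sec3} apply. Fix $\lambda_1\ge\lambda_0+2$ and put
$$
I=(\lambda_1,\lambda_1+1),\qquad I'=[\lambda_1-1,\lambda_1+2],\qquad\LL=\ln(\lambda_1/d).
$$
It suffices to establish (i)--(iii) for energies in $I$, since a locally finite countable family of such intervals covers $(\lambda_0+2,\infty)$.

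With $\gamma$ from Lemma~\ref{lem:Agmon} and a large constant $C_1$, define
$$
L_0=\lceil C_1\LL/\gamma\rceil,\quad M_k=2^{k+5},\quad L_{k+1}=M_kL_k,\quad \gamma_0=\gamma/2,\quad\gamma_{k+1}=(1-2^{-k-2})\gamma_k.
$$
Then $\gamma_k\ge\gamma/4$. Let $\pi_k=\exp(-A_0(3/2)^k)$, where $A_0=A_0(n)$ is so large that
\begin{equation}\label{pik}
(4M_k)^{2n}\pi_k^2\le\pi_{k+1}/2\qquad\text{for all }k\ge0.
\end{equation}

We call $y\in L_k\Z^n$ \emph{$(k,\lambda)$-good} if every $\lambda$-solution on $X=\Lambda_{2L_k}(y)$ satisfies
$$
[u]_{\Lambda_{L_k}(y)}\le e^{-\gamma_kL_k}[u]_{X},
$$
and \emph{bad} otherwise. This property depends only on $\omega_i$, $i\in X$. It is measurable in $(\omega,\lambda)$ for the completed measures. Indeed, off the null set $\lambda\in\sigma(X)$, a solution transplanted to a fixed domain depends continuously on $\omega$, $\lambda$ and its boundary values.

\subsection{Decay at a fixed energy}

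\begin{lemma}\label{lem:MSA}
If $C_1$ is large enough, and then $c_*$ is small enough, then for all $\lambda\in I'$ and $k\ge0$,
$$
p_k:=\sup_{y\in L_k\Z^n}\PP\big(y\text{ is }(k,\lambda)\text{-bad}\big)\le\pi_k.
$$
\end{lemma}

\begin{proof}
We have $\gamma L_0\ge C_1\LL$ and $\ln(\lambda L_0)\le\ln C_1+C\LL$. By Lemma~\ref{lem:Agmon}, for large $C_1$ a point is $(0,\lambda)$-good as soon as all holes in its box are repulsive. Lemma~\ref{lem:cell}, condition \eqref{criterion} and the bound $t\ge d^n$ give
\begin{equation}\label{p0}
p_0\le CC_1^n\big(c_*+\LL^ne^{-n^2\LL/2}\big).
\end{equation}

For the inductive step write $L=L_k$, $L'=L_{k+1}$ and $b_k=2^{-k-6}\gamma L_k$. For $y\in L'\Z^n$ consider the $M_k$ radii $r=L',L'+L,\dots,2L'-L$. We claim that $y$ is $(k+1,\lambda)$-good if the following two conditions hold:
\begin{itemize}
\item[(1)] for each of these radii, all $\lambda$-solutions on $\Lambda_r(y)$ satisfy $[u]_{\Lambda_r(y)}\le e^{b_k}[u]_{\partial\Lambda_r(y)}$;
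\item[(2)] any two $(k,\lambda)$-bad points in $\Lambda_{2L'-2L}(y)$ are at distance at most $4L$.
\end{itemize}
Let $u$ be a $\lambda$-solution on $\Lambda_{2L'}(y)$. The function $m(r)=[u]_{\Lambda_r(y)}$ is non-decreasing. The set $\partial\Lambda_r(y)$ is covered by the boxes $\Lambda_L(z)$ with $z\in L\Z^n$, $|z-y|=r-L$. For these $z$ we have $\Lambda_{2L}(z)\subset\Lambda_{r+L}(y)$. By (2), for all but at most five radii all such $z$ are good. For those radii, (1) gives
$$
m(r)\le e^{b_k-\gamma_kL}\,m(r+L).
$$
Since $b_k\le2^{-k-4}\gamma_kL$, we have
$$
(M_k-5)(\gamma_kL-b_k)\ge(1-7\cdot2^{-k-5})\gamma_kL'\ge\gamma_{k+1}L'.
$$
Thus $m(L')\le e^{-\gamma_{k+1}L'}m(2L')$, as claimed.

By Lemma~\ref{lem:apriori}, condition (1) holds if $\dist(\lambda,\sigma(\Lambda_r(y)))\ge\delta$ for all our radii, where $\delta=C\lambda(L')^{n+1}e^{-b_k}$, provided that $\delta\le1$. We estimate the probability of the contrary by Lemma~\ref{lem:Wegner}. For (2) we use the independence of disjoint boxes. The result is
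$$
p_{k+1}\le(4M_k)^{2n}p_k^2+C(\lambda L_{k+1})^{3n+2}e^{-b_k},
$$
which is trivially true also when $\delta>1$.

Now $b_k\ge16^kC_1\LL/64$, while $\ln(\lambda L_{k+1})\le\ln C_1+C\LL+(k+1)(k+5)$. For large $C_1$ the second term is therefore at most $\pi_{k+1}/2$ for all $k$. We fix such a $C_1$. Since $\LL\ge\ln(1/c_*)$, estimate \eqref{p0} gives $p_0\le\pi_0$ for small $c_*$. The lemma follows by induction and \eqref{pik}.
\end{proof}

\subsection{Decay at all energies}
In this and the next subsection the constants $C$ may depend on $d$ and $\lambda_1$ as well. Put $\delta_k=\pi_k^{1/2}$. As $\ln L_k=O(k^2)$ and $L_k\ge32^k$, we have
\begin{equation}\label{deltak}
\sum_kL_{k+1}^N\delta_k<\infty\ \text{ for every }N,\qquad \ln(1/\delta_k)=o(L_k).
\end{equation}

\begin{lemma}\label{lem:all}
There is $\gamma'=c\sqrt t$ such that, almost surely, the following holds for some $R_0(\omega)$. Let $R=|i-j|\ge\max\{R_0,|i|\}$ and $\lambda\in I$. Then every $\lambda$-solution on $\Lambda_{3R}(0)$ satisfies
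\begin{equation}\label{twopoint}
\min\big\{\|u\|_{S_i},\|u\|_{S_j}\big\}\le e^{-\gamma'R/32}\,[u]_{\Lambda_{3R}(0)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L_k$, $\delta=\delta_k$, $X_y=\Lambda_{2L}(y)$ and $Z_k=\{y\in L\Z^n:|y|\le50L_{k+1}\}$. Consider two conditions:
\begin{itemize}
\item[(1)] for each $y\in Z_k$, the set of $\lambda\in I'$ for which $y$ is $(k,\lambda)$-bad has measure at most $\delta/4$;
\item[(2)] if $y,y'\in Z_k$ and $|y-y'|>4L$, then $\dist\big(\sigma(X_y)\cap I',\sigma(X_{y'})\big)>2\delta$.
\end{itemize}
For a given $y$, condition (1) fails with probability at most $12\delta$, by Lemma~\ref{lem:MSA}, Fubini's theorem and Chebyshev's inequality. For a given pair, condition (2) fails with probability at most $CL^{3n}\delta$, by independence and Lemmas~\ref{lem:count} and~\ref{lem:Wegner}. By \eqref{deltak} and the Borel--Cantelli lemma, almost surely both conditions hold for all large $k$. We fix such an $\omega$ and such a $k$.

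\emph{Step 1.} Let $y\in Z_k$, $X=X_y$, $Y=\Lambda_L(y)$, $\lambda\in I$ and $\dist(\lambda,\sigma(X))\ge\delta$. We show that, for large $k$, every $\lambda$-solution on $X$ satisfies
\begin{equation}\label{regular}
[u]_m+\|u\|_{S_m}\le e^{-\gamma'L}[u]_X,\qquad m\in Y.
\end{equation}
By Lemma~\ref{lem:apriori} we may assume $[u]_X=1$. For complex $z$ with $|z-\lambda|<\delta/2$ put
$$
u_z=u+(z-\lambda)K(1-zK)^{-1}(\chi_Xu).
$$
This is a $z$-solution on $X$, holomorphic in $z$. By \eqref{resolv}, \eqref{Fried} and Lemma~\ref{lem:apriori}, we have $[u_z]_X\le M:=CL^{n+1}/\delta$. Hence $h(z)=\ln([u_z]_Y/M)$ is subharmonic and non-positive. By (1), $h\le-\gamma L/4$ on at least half of the segment $[\lambda-\delta/4,\lambda+\delta/4]$.

Every non-positive subharmonic function $f$ in the unit disc satisfies
$$
\int_{-1/2}^{1/2}|f(x)|\,{\rm d}x\le C_0|f(0)|
$$
with an absolute constant $C_0$. Indeed, by the Riesz decomposition it suffices to check this for negative harmonic functions and for the Green function with a pole $w$. Harnack's inequality covers the former case and the case $|w|>3/4$. The case $|w|\le3/4$ follows from the integrability of the logarithm.

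Applying this to $h$, we get $[u]_Y\le Me^{-\gamma L/(8C_0)}$. Lemma~\ref{lem:apriori} also gives $\|u\|_{S_m}\le CL^n\delta^{-1}[u]_Y$ for $m\in Y$. In view of \eqref{deltak}, we obtain \eqref{regular} with $\gamma'=\gamma/(16C_0)$.

\emph{Step 2.} Let $16L_k\le R<16L_{k+1}$ and $\lambda\in I$. By (2), there is a point $y_\lambda$ such that $\dist(\lambda,\sigma(X_y))\ge\delta$ for all $y\in Z_k$ with $|y-y_\lambda|>4L$. One of the points $i,j$, call it $m_0$, satisfies $|m_0-y_\lambda|\ge R/2$. Also $|m_0|\le2R$.

Choose $y\in L\Z^n$ with $|y-m_0|\le L$. By \eqref{regular} there is $m_1$ with $|m_1-m_0|\le3L$ and
$$
[u]_{m_0}+\|u\|_{S_{m_0}}\le e^{-\gamma'L}[u]_{m_1}.
$$
We carry out this step $N=\lfloor R/(16L)\rfloor$ times in all. Since $3NL\le3R/16$, the centres used belong to $Z_k$ and are farther than $4L$ from $y_\lambda$, and their boxes lie in $\Lambda_{3R}(0)$. As $NL\ge R/32$, we arrive at \eqref{twopoint}.
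\end{proof}

\subsection{End of the proof of Proposition~\ref{prop}}
Fix $\omega$ for which Lemma~\ref{lem:all} holds.

\emph{Property (ii).} Let $u\in H^1(\Omega)$ be the harmonic extension of an eigenfunction with eigenvalue in $I$. Choose $i$ with $\|u\|_{S_i}>0$. The right-hand side of \eqref{twopoint} is at most $e^{-\gamma'|i-j|/32}\|u\|_{H^1(\Omega)}$, which tends to zero as $|j|\to\infty$. For large $|j|$ the minimum is therefore $\|u\|_{S_j}$, and (ii) follows.

\emph{Property (iii).} Let $\NN_r$ be the Dirichlet-to-Neumann operator of the box $\Lambda_r(0)$. Let $u_p\in V_{\Lambda_r(0)}$ be the eigenfunctions with eigenvalues in $I$, with traces orthonormal in $L^2(\Sigma)$. We claim that, uniformly in $r$,
\begin{equation}\label{Bessel}
\sum_p[u_p]_m^2+\sum_p\|u_p\|^2_{S_m}\le C,\qquad|m|<r.
\end{equation}
A combination $u=\sum_p\xi_pu_p$ satisfies $\|u\|^2_{H^1(\Omega)}\le C\sum_p|\xi_p|^2$ and is harmonic in a neighbourhood of $\overline{F_m}$ of fixed width. Interior estimates and duality give $\sum_p\big(|u_p(x)|^2+|\nabla u_p(x)|^2\big)\le C$ for $x\in F_m$. This bounds the first sum.

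For the second sum, expand the trace of $u_p$ on $S_m$ as in Lemma~\ref{lem:cell}. By \eqref{coeff}, the modes with $s_k>2(\lambda_1+1)$ contribute at most $CE$. Here $E\le C[u_p]_m^2$, because $v$ minimizes the energy for its boundary values. Each of the finitely many other modes contributes at most $C$ to the sum over $p$, by Bessel's inequality. This proves \eqref{Bessel}.

Let $R=|i-j|\ge\max\{R_0,|i|\}$, $r>3R$ and $|f|\le\mathbf 1_I$. By \eqref{twopoint}, \eqref{Bessel} and the Cauchy--Schwarz inequality,
\begin{align*}
\|P_jf(\NN_r)P_i\|&\le\sum_p\|u_p\|_{S_i}\|u_p\|_{S_j}\\
&\le e^{-\gamma'R/32}\sum_p\big(\|u_p\|_{S_i}+\|u_p\|_{S_j}\big)[u_p]_{\Lambda_{3R}(0)}\le CR^{n/2}e^{-\gamma'R/32}.
\end{align*}
The operator $(\NN_r+1)^{-1}$, extended by zero, equals $T\Pi_rT^*$. Here $\Pi_r$ is the projection onto $V_{\Lambda_r(0)}$, orthogonal with respect to \eqref{product}. As $\Pi_r\to1$ strongly, $f(\NN_r)\to f(\NN)$ strongly for continuous $f$ with compact support. So the bound holds for $\NN$ and continuous $f$ with $|f|\le\mathbf 1_I$. It bounds the total variation of the corresponding spectral measures on the open interval $I$, and hence extends to Borel $f$. This gives (iii) with the rate $\gamma'/33$.

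\emph{Property (i).} The operators $P_j\mathbf 1_I(\NN)$ are compact, by the compactness of the trace on $S_j$. Together with (iii), this shows that the orbit of $\mathbf 1_I(\NN)P_i\phi$ under the group $e^{{\rm i}\tau\NN}$ is precompact for every $i$ and $\phi$. A vector with precompact orbit lies in the pure point subspace. These vectors span the range of $\mathbf 1_I(\NN)$, which gives (i) and completes the proof of Proposition~\ref{prop}.\qed

\subsection{Proof of Theorems~\ref{th1} and~\ref{th2}}
By Lemma~\ref{lem:kappa}(a), condition \eqref{criterion} holds for all sufficiently large $\lambda_0$. This proves Theorem~\ref{th1}.

Let the shapes be smooth and $\lambda d\ge d^{-\delta}$. Then $t^{-n/2}\le(\lambda d)^{n^2/(2\delta)}$ and $\ln(\lambda/d)\le(1+2/\delta)\ln(\lambda d)$. By Lemma~\ref{lem:kappa}(b) with $\theta=n^2/\delta$, Proposition~\ref{prop} applies with $\lambda_0=C_\delta d^{-1-\delta}$. This proves Theorem~\ref{th2}(a).

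For balls, let $\ell=\lfloor(n-2)^2/4\rfloor$ and $\lambda_0=(1+\delta/2)s^{(\ell)}/d_-$. Our choice of $\ell$ ensures that
$$
2\ell+n>n(n-2)/2.
$$
By Lemma~\ref{lem:kappa}(c), for $\lambda_0\le\lambda\le d^{-2}$ we have
$$
t^{-n/2}\kappa(\lambda)\ln^{n+1}(\lambda/d)\le Ct^{-n/2}d^{2\ell+n}|\ln d|^{n+1},
$$
and the right-hand side tends to zero with $d$. For $\lambda\ge d^{-2}$ and small $d$, the inequality in \eqref{criterion} follows from the previous paragraph with $1/2$ in place of $\delta$. Thus Proposition~\ref{prop} applies for small $d$.

Finally, by \eqref{ball:ev}, as $d\to0$ we have $s^{(\ell)}\to\ell+n-2$ for $n\ge3$, and $s^{(0)}|\ln d|\to1$ for $n=2$. Hence $\lambda_0+2\le\lambda_*$ for small $d$. This proves Theorem~\ref{th2}(b), and with it \eqref{intro:thr}.\qed

\subsection{Proof of Theorem~\ref{th3}}
We follow the same proof with $n=3$ and $t=1$, and let all constants depend also on $d$ and $H$. The objects are now as follows.
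\begin{itemize}
\item The lattice is $\Z^2$, the cells are $\square_i\times(-H,0)$, and the points $x_i$ lie on the upper plane. Functions in $V_X$ vanish on the lateral boundary of the box only.
\item The sets $B_i$, $G$ and $U$ are lower half-balls of the same radii as before, and $S$ is the aperture in the flat face of $G$.
\item Harmonic functions satisfy the Neumann condition on the cover and on the bottom.
\item The cut-offs $\chi_Y$ and $\varphi$ depend on the horizontal variables only.
\end{itemize}

We check the places where the geometry was used. Inequality \eqref{cap} becomes the Poincar\'e inequality for functions vanishing on $S_i$. Inequalities \eqref{Fried} and \eqref{trace} hold as before, and so does Lemma~\ref{lem:count}. The aperture is a planar Lipschitz domain, so every ball of small radius $\delta$ centred on it meets it in area at least $c\delta^2$. Hence \eqref{collar} holds. For $v\in\E$, the modulus of its even reflection is subharmonic in the full ball. This is all that Lemma~\ref{lem:kappa}(a) requires.

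Lemmas~\ref{lem:cell}--\ref{lem:Agmon} use only the weak formulation and these inequalities. In Lemma~\ref{lem:Wegner} the map $\Phi_\tau$ preserves the upper plane and is the identity near the bottom, so the two scaling formulas are unchanged. The interior estimates behind \eqref{Bessel} hold after even reflection in the cover and the bottom. Lattice points were counted only from above, and those bounds remain valid in $\Z^2$.

Thus Proposition~\ref{prop} holds for $\NN_{\rm w}$. By Lemma~\ref{lem:kappa}(a), its hypothesis is satisfied for large $\lambda_0$.\qed

\begin{remark}\label{rem:halfline}
In the setting of Theorem~\ref{th1}, let $x_i=i$ and let all $\D_i$ equal one smooth domain $\D$. Let the $\omega_i$ have a common law with support $[-\omega_*,0]$. Then almost surely $\sigma(\NN)$ contains a half-line, in which the eigenvalues are therefore dense.

To see this, let $\mu_k(\tau)$ be the Steklov eigenvalues of the torus $\R^n/\Z^n$ with the hole $de^\tau\D$. The proof of \eqref{monotone} applies to them. For large $k$ the range of $\mu_k$ on $[-\omega_*,0]$ thus contains $[\mu_k(0),e^{\omega_*/2}\mu_k(0)]$. By Weyl's law these intervals cover a half-line.

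Almost surely, for each $\tau$ there are arbitrarily large boxes $X$ in which all $\omega_i$ are arbitrarily close to $\tau$. Multiply the periodic eigenfunction by $\chi_X$ and transplant it to $\Omega$. This produces functions $u$ with $|a_{\mu_k(\tau)}(u,v)|\le o(1)\|u\|_{H^1}\|v\|_{H^1}$ for all $v\in H^1(\Omega)$. Hence $\mu_k(\tau)\in\sigma(\NN)$.
\end{remark}

\end{document}
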